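\documentclass[a4paper,11pt]{amsart}

\usepackage[margin=1in,includehead,includefoot]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}

\setlist[enumerate]{noitemsep, topsep=1.5mm plus 1.5mm, leftmargin=*}

\let\leq\leqslant
\let\geq\geqslant

\title{String graphs with small cliques and small~independent~sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fox and Pach showed that intersection graphs of $n$ curves in the plane with clique number $\omega$ have independent sets of size $n/(\log n)^{O(\log\omega)}$.
This note shows that their bound is tight, up to a factor of $O(\log\log\log n)$ in the exponent, whenever $\log\log n\leq\omega\leq 2^{\sqrt{\log n}}$.
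Its refinement by Fox, Pach and Suk is tight in the same sense all the way to $\omega=n^{1/4}$.
In particular, no polynomial in $\omega$ and $\log n$ bounds the chromatic number of these graphs.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{string graph} is the intersection graph of a finite family of curves in the plane.
How large an independent set must a string graph with $n$ vertices and clique number $\omega$ have?
Fox and Pach \cite{FoP12} conjectured that the answer is linear in $n$ when $\omega$ is fixed.
Walczak \cite{Wal15} disproved this by putting weights on the triangle-free graphs of Burling \cite{Bur65} and Pawlik et al.\ \cite{PKK+14}, obtaining examples whose independent sets have size $O(n/\log\log n)$.
For every fixed $\omega$, Krawczyk and Walczak \cite{KrW17} found string graphs with chromatic number of order $(\log\log n)^{\omega-1}$.

In the other direction, Fox and Pach \cite{FoP14} proved that the chromatic number of a string graph is at most $(\log n)^{O(\log\omega)}$.
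Fox, Pach and Suk \cite{FPS21} refined the resulting bound on independent sets: there is $c>0$ such that every $K_{2^s}$-free string graph on $n\geq 2^s$ vertices has an independent set of size at least $n(cs/\log n)^{2s-2}$.
All logarithms here are binary.
In terms of the parameter
\begin{equation*}
\lambda=\log\frac{\log n}{\log\omega},
\end{equation*}
their result provides, for $2\leq\omega\leq n/2$, an independent set of size at least
\begin{equation}\label{eq:fps}
n\cdot\omega^{-2\lambda-O(1)}.
\end{equation}
This is strong enough to imply Tomon's theorem \cite{Tom24} that string graphs have the Erd\H{o}s--Hajnal property.
The known constructions are far from \eqref{eq:fps}: to my knowledge, none of them has chromatic number above a fixed polynomial in $\omega$ and $\log n$.

The main result of this note is that the exponent in \eqref{eq:fps} is correct up to a factor of $O(\log\lambda)$.

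\begin{theorem}\label{thm:main}
For all integers\/ $n$ and\/ $\omega$ with\/ $2\leq\lambda\leq\omega$, there is a string graph with\/ $n$ vertices and clique number at most\/ $\omega$ in which every independent set has size at most
\begin{equation*}
2n\cdot\omega^{-\lambda/(16\log\lambda)}.
\end{equation*}
\end{theorem}

The assumption holds for every $\omega\geq 2$ with $\log\log n\leq\omega\leq n^{1/4}$.
When $\log\log n\leq\omega\leq\smash{2^{\sqrt{\log n}}}$, it follows that the largest possible chromatic number and the largest possible ratio of $n$ to the independence number both lie between
\begin{equation*}
(\log n)^{\Omega(\log\omega/\log\log\log n)}\qquad\text{and}\qquad(\log n)^{O(\log\omega)}.
\end{equation*}
Taking $\omega=\lfloor\log n\rfloor$ shows that neither quantity is bounded by a polynomial in $\omega$ and $\log n$.
When $\omega=\lfloor n^\delta\rfloor$ for a small fixed $\delta>0$, both quantities are $n^\varepsilon$ with $\varepsilon$ between $\Omega(\delta\log\frac1\delta/\log\log\frac1\delta)$ and $O(\delta\log\frac1\delta)$.

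The second result covers small values of $\omega$, and it applies to all sets of vertices with smaller clique number.

\begin{theorem}\label{thm:small}
For all integers\/ $n\geq 16$ and\/ $\omega>s\geq 1$, there is a string graph with\/ $n$ vertices and clique number at most\/ $\omega$ in which every\/ $K_{s+1}$-free set of vertices has size at most
\begin{equation*}
2n\cdot\Bigl(\frac{16\omega}{\log\log n}\Bigr)^{\omega-s}.
\end{equation*}
\end{theorem}

For fixed $\omega$ and $s=1$, this gives independence number $O(n/(\log\log n)^{\omega-1})$, which strengthens the bound of Krawczyk and Walczak.
Fox, Pach and Suk \cite{FPS21} also proved that every $K_r$-free string graph has a $K_{\lceil r/2\rceil}$-free set of $\Omega(n/\log^3n)$ vertices, uniformly in $r\geq 3$.
Theorem~\ref{thm:small} with $\omega=r-1=\lfloor\frac1{32}\log\log n\rfloor$ and $s=\lfloor\omega/2\rfloor$ shows that a fixed power of $\log n$ must be lost there.

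The proof has two steps.
The first one starts from the recursion that underlies the lower bound in \cite{KrW17} and extends the weighting argument of \cite{Wal15} to it, keeping track of the dependence on $\omega$.
This gives string graphs with clique number $O(\log\log n)$ and independence number $n/(\log n)^{\Omega(1)}$.
The second step takes their lexicographic powers.
Such powers have been used for Ramsey-type constructions of segments \cite{KPT97,Kyn12,LMPT94}, where the starting configuration must be one that can be flattened.
For curves, any starting configuration will do.

\section{Construction}\label{sec:construction}

For integers $k,s\geq 0$, let
\begin{equation*}
W(k,s)=\sum_{i=0}^{s-1}\binom ki2^{-i}.
\end{equation*}
Thus $W(k,0)=0$, $W(k,1)=1$, and $W(k,s)=(3/2)^k$ for $s>k$.
Pascal's rule gives
\begin{equation}\label{eq:pascal}
W(k,s)=W(k-1,s)+\tfrac12W(k-1,s-1)\qquad\text{for }k,s\geq 1.
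\end{equation}

For $k\geq 0$ and $\omega\geq 1$, we will build a graph $G_{k,\omega}$ with positive weights $w$ on its vertices, a family of sets of vertices, which we call \emph{probes} as in \cite{PKK+14}, and a probability measure $\mu$ on the probes.
For a set of vertices $U$, let $h(U)$ be the total measure of the probes that meet $U$.
The following will hold:
\begin{enumerate}[label=\textup{(\roman*)}, widest=iii]
\item\label{item:size} $G_{k,\omega}$ has at most $2^{3^k-1}$ vertices and at most $2^{3^k-1}$ probes,
\item\label{item:clique} $G_{k,\omega}$ has clique number at most $\omega$, and its probes are non-empty independent sets,
\item\label{item:total} the weights of all vertices sum to $W(k,\omega)$,
\item\label{item:free} $w(U)\leq W(k,s)\,h(U)$ for every $s\geq 0$ and every $K_{s+1}$-free set of vertices $U$,
\item\label{item:string} $G_{k,\omega}$ is a string graph.
\end{enumerate}

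Let us first see how these properties imply Theorem~\ref{thm:small}.
As in \cite{Wal15}, weights are turned into multiplicities.
Consider any string graph with at most $n$ vertices and with total weight $T$ in which every $K_{s+1}$-free set has weight at most $T'$.
Replace each vertex $v$ by $\lfloor 2nw(v)/T\rfloor$ pairwise non-adjacent copies with the same neighbors as $v$.
This creates at least $2n-n$ vertices; keep exactly $n$ of them.
The clique number does not grow, and the result is a string graph (use close parallel copies of the curves, or apply the lemma in Section~\ref{sec:improved}).
The originals of the vertices of a $K_{s+1}$-free set form a $K_{s+1}$-free set.
Therefore, in the new graph,
\begin{equation}\label{eq:round}
\text{every $K_{s+1}$-free set has size at most }2nT'/T.
\end{equation}

In Theorem~\ref{thm:small}, we may assume that $16\omega<\log\log n$, as otherwise the bound exceeds $n$.
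Let $k=\lfloor\frac12\log\log n\rfloor$, so that $k\geq\frac14\log\log n>4\omega$.
By \ref{item:size}, the graph $G_{k,\omega}$ has at most $n$ vertices.
For $0\leq i<\omega$, we have
\begin{equation*}
\frac{\binom ki2^{-i}}{\binom k{i+1}2^{-i-1}}=\frac{2(i+1)}{k-i}\leq\frac{4\omega}k\leq\frac{16\omega}{\log\log n}.
\end{equation*}
Hence $W(k,j)\leq\frac{16\omega}{\log\log n}W(k,j+1)$ for $1\leq j<\omega$.
By \ref{item:total} and \ref{item:free}, we can apply \eqref{eq:round} with $T=W(k,\omega)$ and $T'=W(k,s)$, and Theorem~\ref{thm:small} follows.

We now define $G_{k,\omega}$.
If $k=0$ or $\omega=1$, then it consists of a single vertex of weight $1$, which forms the only probe, and \ref{item:size}--\ref{item:string} are immediate.
Otherwise, it is made of the following vertex-disjoint parts:
\begin{itemize}[noitemsep, topsep=1.5mm plus 1.5mm, leftmargin=*]
\item a copy $A$ of $G_{k-1,\omega}$,
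\item a copy $B_P$ of $G_{k-1,\omega}$ for each probe $P$ of $A$,
\item a copy $D_Q$ of $G_{k-1,\omega-1}$ for each probe $Q$ of each $B_P$.
\end{itemize}
Every vertex of $D_Q$ is joined to every vertex of $Q$, and these are the only edges between the parts.
From now on, $P$ ranges over the probes of $A$, $Q$ over the probes of $B_P$, and $R$ over the probes of $D_Q$.
We write $\mu(P)$, $\mu(Q)$ and $\mu(R)$ for their measures in their own parts.
The probes of $G_{k,\omega}$ are the sets $P\cup Q$ and $P\cup R$, with measures
\begin{equation*}
\mu(P\cup Q)=\tfrac12\mu(P)\mu(Q),\qquad\qquad\mu(P\cup R)=\tfrac12\mu(P)\mu(Q)\mu(R).
\end{equation*}
These measures sum to $1$.
The weights in $G_{k,\omega}$ arise by multiplying the original weights by $\frac12$ in $A$, by $\frac12\mu(P)$ in $B_P$, and by $\frac12\mu(P)\mu(Q)$ in $D_Q$.
For $\omega=2$, every $D_Q$ is a single vertex, and we recover the graphs of \cite{PKK+14} with the weights of \cite{Wal15}, up to scaling.

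Properties \ref{item:size}--\ref{item:string} are proved by induction on $k$.
Let $m=2^{3^{k-1}-1}$.
There are at most $m+m^2+m^3$ vertices and at most $m^2+m^3$ probes.
Both numbers are less than $4m^3=2^{3^k-1}$, which gives \ref{item:size}.
The new probes are independent, because no edge leaves $A$.
A clique that meets $D_Q$ lies in $V(D_Q)\cup Q$, so it has at most $(\omega-1)+1$ vertices.
Any other clique lies in $A$ or in one $B_P$.
This gives \ref{item:clique}.
The total weight is $\frac12W(k-1,\omega)+\frac12W(k-1,\omega)+\frac12W(k-1,\omega-1)$, so \ref{item:total} follows from \eqref{eq:pascal}.

To prove \ref{item:free}, fix a $K_{s+1}$-free set $U$.
If $s=0$, then $U$ is empty, so assume $s\geq 1$.
Let $a=W(k-1,s)$ and $b=W(k-1,s-1)$.
For each part $F$, let $w_F$ be the original weight of $U\cap V(F)$, and let $h_F$ be the total measure of the probes of $F$ that meet $U$.
The induction hypothesis says that $w_F\leq ah_F$.
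Put
\begin{equation*}
x_P=w_{B_P}+\sum_Q\mu(Q)\,w_{D_Q},\qquad\qquad y_P=h_{B_P}+\sum_Q\mu(Q)\,h_{D_Q}.
\end{equation*}
The definitions of the weights and of the measure yield
\begin{equation*}
2w(U)=w_A+\sum_P\mu(P)\,x_P,\qquad\qquad h(U)=h_A+\tfrac12\sum_{P\cap U=\emptyset}\mu(P)\,y_P.
\end{equation*}

We need two bounds on $x_P$.
The first one, $x_P\leq ay_P$, comes directly from the induction hypothesis.
For the second one, observe that if $Q$ meets $U$, then $U\cap V(D_Q)$ is $K_s$-free, since any vertex of $Q\cap U$ is adjacent to all of it.
In that case the induction hypothesis gives $w_{D_Q}\leq b$.
The probes $Q$ that meet $U$ have total measure $h_{B_P}$, and the other ones satisfy $w_{D_Q}\leq a$.
Consequently,
\begin{equation*}
x_P\leq ah_{B_P}+bh_{B_P}+a(1-h_{B_P})\leq a+b.
\end{equation*}
Using the second bound when $P$ meets $U$ and the first one when it does not, we get
\begin{equation*}
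\begin{split}
2w(U)&\leq ah_A+(a+b)h_A+a\sum_{P\cap U=\emptyset}\mu(P)\,y_P\\
&=(2a+b)h_A+2a\bigl(h(U)-h_A\bigr)\leq(2a+b)\,h(U).
\end{split}
\end{equation*}
Since $2a+b=2W(k,s)$ by \eqref{eq:pascal}, this proves \ref{item:free}.

\section{Representation by curves}\label{sec:curves}

This section proves \ref{item:string}.
A \emph{curve} is a homeomorphic image of $[0,1]$.
We use two standard facts of plane topology.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item\label{fact:move} If $p_1,\ldots,p_m$ and $q_1,\ldots,q_m$ are two sequences, each of distinct points, in a connected open subset $O$ of the plane, then some homeomorphism of the plane is the identity outside $O$ and maps $p_i$ to $q_i$ for every $i$.
\item\label{fact:cross} Within a rectangle, every path from the left side to the right side meets every path from the bottom side to the top side.
\end{enumerate}

A \emph{model} of a graph with probes consists of a representation of the graph by curves in the open square $(0,1)^2$ and of a rectangle $I_X\times[0,t_X]$ for each probe $X$, called its \emph{window}.
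Here $0<t_X<1$, and the sets $I_X\subset(0,1)$ are pairwise disjoint closed intervals of positive length.
We require that
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{win:avoid} the curves of the vertices outside $X$ avoid the window of $X$,
\item\label{win:cross} the curve of each vertex in $X$ has a subcurve that joins the left and the right side of the window of $X$ within that window,
\item\label{win:top} no curve meets the top side of a window.
\end{enumerate}
These conditions persist when a window is \emph{narrowed}, that is, when $I_X$ is replaced by a closed subinterval of positive length.

For $0<\varepsilon<\frac12$, call a model \emph{$\varepsilon$-stretched} if all windows have height less than $\varepsilon$ and every curve has a point below height $\varepsilon$ and a point above height $1-\varepsilon$.
Every model can be made $\varepsilon$-stretched, as follows.
First, narrow each window to a strictly smaller one.
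By \ref{win:avoid} and \ref{win:cross} for the old windows, no curve is now contained in a window.
As the windows are closed and disjoint, every curve has infinitely many points outside all of them.
Next, multiply all vertical coordinates by $\varepsilon$.
The set $O$ obtained from $(0,1)^2$ by removing the windows is open and connected.
Choose two points of $O$ on each curve, all distinct.
By \ref{fact:move}, there is a homeomorphism that is the identity outside $O$, fixes the first point of each pair, and moves the second one above height $1-\varepsilon$.
Since it fixes the windows pointwise, it produces an $\varepsilon$-stretched model.

We show by induction that $G_{k,\omega}$ has a model.
A single vertex is represented by a horizontal segment crossing one window.
The induction step has two stages.

In the first stage, we start from a model of $B_P$ and add the parts $D_Q$.
Let $I\times[0,t]$ be the window of $Q$, and choose disjoint closed subintervals $I'$ and $I''$ of $I$ of positive length.
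Narrow the window of $Q$ to $I'\times[0,t]$.
By \ref{win:top} and compactness, there is $0<\varepsilon<\frac12$ such that no curve of $B_P$ meets the strips $I''\times[0,\varepsilon t]$ and $I''\times[(1-\varepsilon)t,t]$.
Take an $\varepsilon$-stretched model of $D_Q$, and scale and translate it so that its square becomes $I''\times[0,t]$.
Each curve of $D_Q$ reaches both strips, so vertical segments inside the strips extend a part of it to a path from the bottom to the top of this rectangle.
By \ref{fact:cross}, this path meets every curve of $Q$.
It does so outside the strips, hence on the curve of $D_Q$ itself.
The curves of $D_Q$ avoid the remaining curves of $B_P$ by \ref{win:avoid}, and the rectangles used for distinct probes $Q$ are disjoint.
The windows of $D_Q$ lie in the lower strip, so they avoid all curves of $B_P$.
We have thus obtained a model $M_P$ of the subgraph formed by $B_P$ and its parts $D_Q$, with a window for every $Q$ and every $R$.

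In the second stage, we start from a model of $A$.
Let $I\times[0,t]$ be the window of $P$.
By \ref{win:top}, there is $0<\varepsilon<1-t$ such that no curve of $A$ meets $I\times[t,t+\varepsilon]$.
Scale and translate $M_P$ so that its square becomes this rectangle, extend its windows down to height $0$, and discard the window of $P$.
Each extended window is crossed from left to right by the curves of $P$ and avoids the other curves of $A$.
So the windows of $Q$ and $R$ have become windows of $P\cup Q$ and $P\cup R$.
Doing this for every $P$ gives a model of $G_{k,\omega}$, which completes the proof of \ref{item:string}.

\section{Improved construction}\label{sec:improved}

By \ref{item:size}--\ref{item:string}, the string graph $G_{k,k+1}$ has fewer than $2^{3^k}$ vertices, clique number at most $k+1$, and total weight $(3/2)^k$, while each of its independent sets has weight at most $1$.
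Raising $\omega$ beyond $k+1$ brings no further gain in that recursion.
To make use of a larger clique number, we substitute the graph into itself.

To \emph{substitute} a graph $H$ for a vertex $v$ of a graph $G$ is to replace $v$ by a copy of $H$ and to join every vertex of this copy to every neighbor of $v$.
The following observation may well be folklore.

\begin{lemma}
Substituting a string graph for a vertex of a string graph yields a string graph.
\end{lemma}

\begin{proof}
As is well known, the string graph $G$ can be represented by polygonal curves with finitely many intersection points, each of which is a proper crossing of exactly two curves.
A thin closed neighborhood of the curve of $v$ can then be identified, by a homeomorphism, with the rectangle $[0,3]\times[0,1]$ so that the curves of the non-neighbors of $v$ avoid it and the curve of each neighbor of $v$ contains a segment $\{x\}\times[0,1]$ with $1\leq x\leq 2$.
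Erase the curve of $v$, and place a representation of $H$ in the interior of the rectangle.
Choose two points on each curve of $H$, all distinct.
Apply \ref{fact:move} to the representation of $H$ alone, within the interior of the rectangle, to move the first point of each pair into the part $x<1$ and the second one into the part $x>2$.
The new curves still represent $H$, and each of them meets all segments $\{x\}\times[0,1]$ with $1\leq x\leq 2$.
\end{proof}

The \emph{lexicographic product} $G[H]$ is obtained by substituting $H$ for every vertex of $G$.
By the lemma, it is a string graph whenever $G$ and $H$ are.
A clique of $G[H]$ projects onto a clique of $G$ and meets each copy of $H$ in a clique.
Hence the clique number of $G[H]$ is at most the product of the clique numbers of $G$ and $H$.
If $G$ and $H$ are weighted, give the copy of $u\in V(H)$ that replaces $v\in V(G)$ the weight $w(v)w(u)$.
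Then the total weights multiply.
An independent set of $G[H]$ projects onto an independent set of $G$ and meets each copy of $H$ in an independent set.
Hence, if all independent sets of $G$ and of $H$ have weight at most $1$, so do those of $G[H]$.

It follows that for every $r\geq 1$, the lexicographic product of $r$ copies of $G_{k,k+1}$ is a string graph with fewer than $2^{r3^k}$ vertices, clique number at most $(k+1)^r$, and total weight $(3/2)^{kr}$, in which every independent set has weight at most $1$.

To prove Theorem~\ref{thm:main}, choose
\begin{equation*}
k=\Bigl\lfloor\frac\lambda2\Bigr\rfloor,\qquad\qquad r=\Bigl\lfloor\frac{\log\omega}{\log\lambda}\Bigr\rfloor.
\end{equation*}
Since $2\leq\lambda\leq\omega$, we have $k,r\geq 1$, $k+1\leq\lambda$, and $r\leq\log\omega$.
Therefore
\begin{equation*}
(k+1)^r\leq\lambda^r\leq\omega,\qquad\qquad r3^k\leq 2^\lambda\log\omega=\log n,
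\end{equation*}
so the product has clique number at most $\omega$ and at most $n$ vertices.
Moreover, $k\geq\lambda/4$ and $r\geq\log\omega/(2\log\lambda)$, so its total weight is
\begin{equation*}
(3/2)^{kr}\geq 2^{kr/2}\geq\omega^{\lambda/(16\log\lambda)}.
\end{equation*}
Theorem~\ref{thm:main} now follows from \eqref{eq:round} with $s=1$, $T=(3/2)^{kr}$ and $T'=1$.

The factor $\log\lambda$ that separates Theorem~\ref{thm:main} from \eqref{eq:fps} comes from the bound $k+1$ on the clique number of the starting graph.
I do not know whether it can be removed or whether \eqref{eq:fps} can be improved instead.

\section{Other classes of graphs}

No string graph contains the $1$-subdivision of $K_5$ as an induced minor.
Theorem~\ref{thm:main} therefore also rules out a general bound on the chromatic number that is polynomial in $\omega$ and $\log n$ for classes defined by excluding an induced minor, or all induced subdivisions of a graph.
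For such classes, Nguyen, Scott and Seymour \cite{NSS25} proved a bound polylogarithmic in $n$ with an exponent depending on $\omega$.

The curves constructed here cross each other many times, and this cannot be avoided.
Indeed, $G_{k,3}$ contains $G_{k-1,2}$ in the neighborhood of a vertex, and the chromatic number of $G_{k-1,2}$ tends to infinity with $k$.
On the other hand, Rok and Walczak \cite{RoW19} showed that if each curve of a family crosses a fixed curve at least once and at most $t$ times, then the chromatic number of the intersection graph is bounded in terms of $t$ and the clique number.
So for large $k$, the graph $G_{k,3}$ has no representation by segments, or by curves that pairwise cross at most $t$ times.
Whether segment intersection graphs have chromatic number polynomial in $\omega$ and $\log n$ is not decided by the present construction.

\end{document}
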